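\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\inv}{{\rm inv}}

\begin{document}

\title{On tournament inversion: short elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To {\em invert} a set of vertices of a tournament is to reverse every edge inside that set. Let $\inv_k(n)$ be the least number of inversions, each of at most $k$ vertices, that suffices to make any $n$-vertex tournament transitive. Short elementary proofs are given for both main theorems of Yuster on this parameter. The first is a bound on $\inv_3(n)$, originally obtained from hypergraph coloring, the Haxell--R\"odl theorem and a computer search. None of these is needed here, and the coefficient of $n^2$ improves from $\frac{257}{2592}\approx 0.0992$ to $\frac{17}{192}\approx 0.0885$. The second places $\inv_k(n)/n^2$, up to $o(1)$, between $\frac{1}{2k(k-1)}+\delta_k$ and $\frac{1}{2\lfloor k^2/2\rfloor}-\epsilon_k$, with $\epsilon_k>0$ for $k\ge3$ and $\delta_k>0$ for $k\ge k_0$. Its lower bound is derived from Tur\'an's Theorem, with $k_0=64$.
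\end{abstract}

\section{Introduction}

Let $T$ be a tournament and let $X\subseteq V(T)$. {\em Inverting} $X$ means reversing all edges of $T[X]$. A sequence of sets, each of size at most $k$, is {\em $k$-decycling} if inverting them one after another makes $T$ transitive. We write $\inv_k(T)$ for the length of a shortest such sequence, and $\inv_k(n)$ for the largest value of $\inv_k(T)$ over tournaments with $n$ vertices. Throughout, $k$ is fixed and asymptotic notation refers to $n\to\infty$.

For $k=2$ this is the feedback edge set problem, where results of Spencer \cite{Sp71,Sp80} and de la Vega \cite{dlV} give $\inv_2(n)=\frac12\binom n2-\Theta(n^{3/2})$. Inversions of unrestricted size were studied by Belkhechine et al.\ \cite{BBBP}. For these, Alon et al.\ \cite{APSSW} and Aubian et al.\ \cite{AHH} showed that the extremal value is $(1+o(1))n$.

Yuster \cite{Y} initiated the study of fixed $k\ge3$. He observed that random tournaments typically have $\inv_k(T)=(1+o(1))n^2/(2k(k-1))$, conjectured that $\inv_3(n)=(\frac1{12}+o(1))n^2$, and proved two main theorems. As far as we know, neither has since been improved or given a simpler proof; both are quoted in their original form in \cite{BHH,HRS}. We reprove both.

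His first theorem is $\inv_3(n)\le(\frac{257}{2592}+o(1))n^2$. Its proof combines orthogonal families of permutations with theorems of Pippenger and Spencer \cite{PS} and of Haxell and R\"odl \cite{HR}, and ends with linear programs solved by computer for all $191536$ tournaments on nine vertices. We use an optimal ordering of the vertices in place of a random one. An augmenting argument and a double count then give a smaller constant, within a factor $\frac{17}{16}$ of the conjectured one.

\begin{theorem}\label{t:three}
$\inv_3(n)\le\left(\frac{17}{192}+o(1)\right)n^2$.
\end{theorem}

His second theorem concerns all $k\ge 3$, and implies that random tournaments are not extremal when $k$ is large. It is the following statement, with an unspecified $k_0$ in place of $64$.

\begin{theorem}\label{t:general}
For every $k\ge3$ there are $\epsilon_k>0$ and $\delta_k\ge0$, with $\delta_k>0$ whenever $k\ge64$, such that
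$$
\frac{1}{2k(k-1)}+\delta_k-o(1)\;\le\;\frac{\inv_k(n)}{n^2}\;\le\;\frac{1}{2\lfloor k^2/2\rfloor}-\epsilon_k+o(1)\;.
$$
\end{theorem}

For the lower bound we keep the construction of \cite{Y}, a blowup of a random tournament. There it is analyzed by sorting the intersections of an inverted set with the parts into dyadic classes and treating several cases, which gives $\delta_k=\Omega(1/(k^2\log^4k))$. Here one application of Tur\'an's Theorem replaces that analysis and gives $\delta_k=\Omega(1/k^2)$, the best possible order. The proof of the upper bound in \cite{Y} is already short, and we only streamline it.

Section \ref{s:prelim} lists the classical facts that we assume and proves a lemma used in both upper bounds. Theorem \ref{t:three} is proved in Section \ref{s:three} and Theorem \ref{t:general} in Section \ref{s:general}. These two sections can be read independently.

\section{Preliminaries}\label{s:prelim}

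\subsection{Classical tools}

For a graph $G$ we write $e(G)$ for its number of edges, and $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of a vertex $v$. The number of edges inside a set $X$ is $e_G(X)$, and the number between $X$ and its complement is $e_G(X,\overline X)$. We assume only the following four results, and Theorem \ref{t:three} needs only the first.
\begin{itemize}
\item {\em K\H{o}v\'ari--S\'os--Tur\'an} \cite{KST}: for fixed $a,b$, an $n$-vertex graph with no $K_{a,b}$ has $o(n^2)$ edges.
\item {\em Tur\'an}: an $n$-vertex graph with no $K_{s+1}$ has at most $(1-\frac1s)\frac{n^2}{2}$ edges.
\item {\em Ramsey}: for each $k$ there is an $R$ such that every two-coloring of the edges of $K_R$ has a monochromatic $K_k$.
\item {\em Chernoff}: if $Z$ counts the heads in $N$ fair coin flips, then $\Pr[Z\le \frac N2-x]\le e^{-2x^2/N}$ for $x\ge0$.
\end{itemize}

\subsection{Orderings and backward edges}

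Given an ordering $\pi$ of the vertices of a tournament $T$, an edge is {\em backward} if it points from a later vertex to an earlier one. The {\em backward graph} $G_\pi$ is the undirected graph on $V(T)$ formed by these edges. Reversing exactly the edges of $G_\pi$ makes $T$ transitive. The next lemma bounds the cost of doing so. Its argument is Yuster's \cite{Y}; see also \cite{BHH}.

\begin{lemma}\label{l:cost}
Let $k\ge3$, let $T$ be an $n$-vertex tournament, and suppose that $G_\pi$ contains $s$ edge-disjoint copies of $K_k$. Then
$$
\inv_k(T)\le s+\frac{e(G_\pi)-s\binom k2}{\lfloor k^2/4\rfloor}+o(n^2)\;.
$$
\end{lemma}
\begin{proof}
First invert the $s$ cliques. Put $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$, so that $ab=\lfloor k^2/4\rfloor$. While the remaining backward edges contain a $K_{2a,2b}$, split its sides into halves $A_1,A_2$ and $B_1,B_2$, and invert the four $k$-sets $A_i\cup B_j$. Each of the $4ab$ edges of this copy is reversed once, and every other edge is reversed twice or not at all. When no copy is left, only $o(n^2)$ backward edges remain, and we reverse them one at a time.
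\end{proof}

\section{Triangle inversions}\label{s:three}

Fix an $n$-vertex tournament $T$. Let $\pi$ be a {\em median order} of $T$, that is, an ordering with as few backward edges as possible (see \cite{HT}). Write $G=G_\pi$, and let $\nu$ be the maximum number of edge-disjoint triangles in $G$. By Lemma \ref{l:cost},
\begin{equation}\label{e:cost}
\inv_3(T)\le \frac{e(G)-\nu}{2}+o(n^2)\;.
\end{equation}

The only property of $G$ that we need is that no cut has density above one half:
\begin{equation}\label{e:cut}
e_G(X,\overline X)\le\tfrac12|X|(n-|X|)\qquad\text{for all }X\subseteq V(T)\;.
\end{equation}
To see this, consider placing all of $X$ before $\overline X$, or all of $X$ after $\overline X$, keeping the order $\pi$ inside each of the two sets. Edges inside $X$ or inside $\overline X$ are unaffected, and each crossing edge is backward in exactly one of the two new orderings. So if \eqref{e:cut} failed, one of them would have fewer backward edges than $\pi$.

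We bound $e(G)-\nu$ through a pair of spanning subgraphs $H\subseteq K\subseteq G$ in which the neighborhoods of $H$ are nearly independent in $K$. Call such a pair {\em $m$-sparse} if the endpoints of every edge of $K$ have at most $m$ common neighbors in $H$. Our first lemma deduces from \eqref{e:cut} that sparse pairs have few edges. The idea of using neighborhoods as cuts is taken from Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}.

\begin{lemma}\label{l:small}
Every $m$-sparse pair $H\subseteq K$ satisfies $2e(K)+e(H)\le\frac{17}{32}n^2+2mn$.
\end{lemma}
\begin{proof}
Applying \eqref{e:cut} to single vertices gives $d_K(u)\le n/2$ for all $u$, so $e(K)\le n^2/4$. Applying it to $X=N_H(v)$ gives
$$
\sum_{u\in X}2d_K(u)=2e_K(X,\overline X)+4e_K(X)\le d_H(v)\bigl(n-d_H(v)\bigr)+4e_K(X)\;.
$$
Sum this over all $v$. Each edge of $K$ lies inside at most $m$ of the sets $N_H(v)$. Hence, with $g(u)=2d_K(u)+d_H(u)-n$,
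\begin{equation}\label{e:weighted}
\sum_u d_H(u)\,g(u)\le 4m\,e(K)\le mn^2\;.
\end{equation}
It remains to remove the weights $d_H(u)$. Fix $u$ and write $d=d_H(u)$. As $d\le d_K(u)\le n/2$, we have $3d-n\le g(u)\le d$. Therefore
$$
(n-4d)\,g(u)\le
\begin{cases}
d(n-4d)\le n^2/16 & \text{if } 4d\le n,\\
(n-3d)(4d-n)\le n^2/48 & \text{if } 4d>n.
\end{cases}
$$
Summing over $u$ and using \eqref{e:weighted}, we get $n\sum_u g(u)\le n^3/16+4mn^2$. The lemma follows, since $\sum_u g(u)=4e(K)+2e(H)-n^2$.
\end{proof}

The second lemma, which holds for any graph $G$, extracts a large sparse pair from a maximum triangle packing. It is an alternating tree argument, in the spirit of Haxell's work on hypergraph matchings and on triangle packings \cite{H95,H99}.

\begin{lemma}\label{l:large}
There is a $9\sqrt n$-sparse pair $H\subseteq K$ with $2e(K)+e(H)\ge3(e(G)-\nu)-o(n^2)$.
\end{lemma}
\begin{proof}
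Assume $n\ge4$, and put $m=9\sqrt n$ and $r=\lfloor\frac12\log_2n\rfloor$. Fix a set $P$ of $\nu$ edge-disjoint triangles of $G$, and let $H_0$ consist of the $e(G)-3\nu$ edges that they leave uncovered. We define $H_1\subseteq\dots\subseteq H_r$ in $r$ rounds. In round $i$ we {\em open} every still unopened triangle of $P$ having an edge whose endpoints have at least $m$ common neighbors in $H_{i-1}$. One such edge is chosen as the {\em base} of the triangle. We obtain $H_i$ from $H_{i-1}$ by adding the two non-base edges of each triangle opened in this round. Note that no base belongs to $H_r$.

We claim that $H_r$ is triangle-free. Suppose that it contains a triangle $\Delta$. Add $\Delta$ to $P$ as a {\em new} triangle, and resolve the overlaps as follows. Suppose that a new triangle shares an edge with a surviving original triangle $S$. Every edge of a new triangle will be either an edge of $H_r$ or the base of a discarded triangle. So the shared edge is in $H_r$, and $S$ was opened, say in round $i$ with base $xy$. Discard $S$ and add the new triangle $xyz$, where $z$ is a common neighbor of $x$ and $y$ in $H_{i-1}$ that lies in no earlier new triangle. None of $xy$, $xz$, $yz$ is in an earlier new triangle, so the new triangles remain edge-disjoint.

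The triangle $xyz$ overlaps at most two surviving original triangles, and these were opened before round $i$. Since $\Delta$ overlaps at most three, the total number of replacements is at most $3(1+2+\dots+2^{r-1})$. Thus there are always fewer than $3\cdot2^r\le m/3$ new triangles, so a suitable $z$ always exists. The process ends with $\nu+1$ edge-disjoint triangles in $G$. This contradiction proves the claim.

Let $b_j$ be the number of triangles opened in round $j$, and choose $i$ with $b_i\le\nu/r=o(n^2)$. Let $H=H_{i-1}$, and let $K$ be $G$ with the bases of rounds $1,\dots,i$ deleted. An edge of $K$ lies either in $H_i$ or in a triangle of $P$ that is unopened after round $i$. In the first case its endpoints have no common neighbor in $H$, by the claim. In the second case they have fewer than $m$. So $H\subseteq K$ is $m$-sparse, and
$$
2e(K)+e(H)=2\Bigl(e(G)-\sum_{j\le i}b_j\Bigr)+\Bigl(e(G)-3\nu+2\sum_{j<i}b_j\Bigr)=3(e(G)-\nu)-2b_i\;.\qedhere
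$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Take the pair given by Lemma \ref{l:large}. By \eqref{e:cost} and Lemma \ref{l:small},
$$
6\,\inv_3(T)\le3(e(G)-\nu)+o(n^2)\le2e(K)+e(H)+o(n^2)\le\tfrac{17}{32}n^2+o(n^2)\;.\qedhere
$$
\end{proof}

\section{Larger $k$}\label{s:general}

We treat the lower bound first. It uses two classical properties of random tournaments, going back to Erd\H{o}s and Moon \cite{EMoon} and to Erd\H{o}s and Moser \cite{EMoser}.

\begin{lemma}\label{l:random}
For every $q\ge2$ there is a $q$-vertex tournament $Q$ such that:\\
(i) every ordering of $Q$ has at least $\frac12\binom q2-\frac12\sqrt{q^3\ln q}$ backward edges;\\
(ii) $Q$ has no transitive subtournament on $s=\lceil2\log_2q\rceil+2$ vertices.
\end{lemma}
\begin{proof}
Orient the edges of $K_q$ by independent fair coin flips. By Chernoff's inequality, a given ordering violates (i) with probability at most $q^{-q}$, so (i) fails with probability at most $q!/q^q\le\frac12$. The probability that (ii) fails is at most $q^s2^{-\binom s2}\le2^{-s/2}\le\frac14$.
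\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}, lower bound]
An inversion reverses at most $\binom k2$ edges. So Lemma \ref{l:random}(i) with $q=n$ gives the bound with $\delta_k=0$, for every $k$.

Now take $q=2^{20}$. Since $\ln q<16$, every ordering of the tournament $Q$ of Lemma \ref{l:random} has at least $(\frac14-\frac1{4q}-\frac1{512})q^2>0.248q^2$ backward edges. Also, $Q$ has no transitive subtournament on $42$ vertices. Replace each vertex of $Q$ by a {\em part} of $\lfloor n/q\rfloor$ vertices, and direct all edges between two parts as in $Q$. Extend this arbitrarily to an $n$-vertex tournament $T$.

Consider any $k$-decycling sequence for $T$, and let $\pi$ be the ordering in which the resulting transitive tournament has no backward edge. Let $F$ be the graph of the edges of $T$ that are backward in $\pi$ and join two different parts. Every edge of $F$ gets reversed, so it lies inside some inverted set.

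Choose one vertex uniformly from each part, independently. The chosen vertices induce a copy of $Q$, so they span at least $0.248q^2$ edges of $F$. Each edge of $F$ is spanned with probability $\lfloor n/q\rfloor^{-2}$. Hence $e(F)\ge(0.248-o(1))n^2$.

On the other hand, a clique of $F$ has its vertices in distinct parts and all its edges backward, so it corresponds to a transitive subtournament of $Q$. Thus $F$ has no $K_{42}$. By Tur\'an's Theorem, each inverted set contains at most $\frac{20}{41}k^2$ edges of $F$. Consequently,
$$
\inv_k(n)\ge\frac{41\,e(F)}{20k^2}\ge\left(\frac{0.508}{k^2}-o(1)\right)n^2\;.
$$
For $k\ge64$ we may therefore take $\delta_k=\frac{0.508}{k^2}-\frac1{2k(k-1)}>0$.
\end{proof}

The upper bound follows \cite{Y} in packing monochromatic cliques. We average over an ordering and its reverse, which makes a random ordering unnecessary.

\begin{proof}[Proof of Theorem \ref{t:general}, upper bound]
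Take any ordering of an $n$-vertex tournament $T$. Color its backward edges red and all other edges blue; the blue edges are the backward edges of the reverse ordering. Take a maximal family of edge-disjoint monochromatic copies of $K_k$, and let $s$ be its size. With $R$ as in Ramsey's Theorem, the uncovered edges contain no $K_R$. Tur\'an's Theorem then gives $s\binom k2\ge\frac{n^2}{2(R-1)}-\frac n2$, so $s\ge \frac{n^2}{Rk^2}-O(n)$.

Put $t=\lfloor k^2/4\rfloor$ and note that $\binom k2\ge t+1$. Apply Lemma \ref{l:cost} to the ordering and to its reverse, and add the two bounds:
$$
2\,\inv_k(T)\le s+\frac{\binom n2-s\binom k2}{t}+o(n^2)\le\frac{n^2}{2t}-\frac st+o(n^2)\;.
$$
As $4t=2\lfloor k^2/2\rfloor$, the upper bound holds with $\epsilon_k=1/(2tRk^2)$.
\end{proof}

\end{document}
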